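\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\card[1]{\left| {#1} \right|}
\newcommand\norm[1]{\left\| #1 \right\|}
\newcommand\eps{\varepsilon}
\newcommand\U{\mathcal{U}}
\newcommand\D{\mathcal{D}}
\newcommand\ii{{\bf i}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{A Short Proof of the Dense Model Theorem for the Boolean Slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalai, Lifshitz, Minzer and Ziegler proved that the Gowers $U_k$ norm cannot distinguish the middle slice of $\{0,1\}^{2n}$ from the set of vectors of weight $n \pmod{2^{k-1}}$, once both indicator functions are normalized. We give a one-page proof of their theorem. We write the slice as an integral of exponentials of the Hamming weight, compute the Gowers norm of each exponential exactly, and apply the central limit theorem.

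A small variation shows that the distance between the two functions is $\Theta_k(n^{-1/2})$ for every $k\geq 2$, improving the earlier bound of $n^{-1/2^k}(\log n)^{O_k(1)}$. We also give a short direct proof of their linearity testing theorem for the slice.
\end{abstract}

\section{Introduction}
Let $\U_{2n}=\{x\in\{0,1\}^{2n} : \card{x}=n\}$ be the middle slice of the hypercube. David, Dinur, Goldenberg, Kindler and Shinkar~\cite{DDGKS} analyzed the linearity test of Blum, Luby and Rubinfeld~\cite{BLR} on this domain for functions that pass with probability close to $1$, and asked what happens when the probability is only slightly above $1/2$. One obstacle is that the slice is sparse, having measure $\Theta(1/\sqrt n)$. Kalai, Lifshitz, Minzer and Ziegler~\cite{KLMZ} overcame it by comparing the slice with the dense set
\[
\D_{2n,k}=\left\{x\in\{0,1\}^{2n} : \card{x}\equiv n \pmod{2^{k-1}}\right\}.
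\]
Denote the two normalized indicator functions by
\[
\nu=\frac{1_{\U_{2n}}}{\E[1_{\U_{2n}}]},
\qquad\qquad
\nu_k=\frac{1_{\D_{2n,k}}}{\E[1_{\D_{2n,k}}]}.
\]
Their results on linearity testing, low degree testing and biased rank are all deduced from the following dense model theorem, and our purpose is to give a simple proof of it.

\begin{thm}[{\cite[Theorem 1.2]{KLMZ}}]\label{thm:main}
For every $k\in\mathbb{N}$ and $\eps>0$ there is $n_0$ such that $\norm{\nu-\nu_k}_{U_k}\leq\eps$ whenever $n>n_0$.
\end{thm}

\subsection{Method}
The proof in~\cite{KLMZ} is an induction on the order of the norm. It takes iterated derivatives of $\nu-\nu_k$, splits their Fourier characters into three classes according to orbit size under a permutation group, and bounds the classes using the level $d$ inequality, estimates on intersections of shifted slices, and a divisibility argument. None of these steps is needed here.

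We instead expand in the Hamming weight. Let $L(x)=2(n-\card{x})$. The slice is the set where $L=0$, so its indicator is an average of the functions $e^{\ii tL}$. Each of these is a product over the coordinates, and hence so is its Gowers norm. Computing one factor shows two things. If $t$ is a multiple of $2\pi/2^k$, then multiplying by $e^{\ii tL}$ preserves the $U_k$ norm; these are exactly the frequencies that make up $1_{\D_{2n,k}}$, which explains the modulus. Away from these frequencies the norm has Gaussian decay, so we are left to study $t=O(1/\sqrt n)$. In that range $e^{\ii tL}$ is close to a constant in $U_k$. The reason is that the vertices of a random parallelepiped are pairwise independent, and the central limit theorem turns this into full independence of their weights in the limit.

\subsection{Other results}
\subsubsection{The Rate of Convergence}
The argument of~\cite[Theorem 3.4]{KLMZ} gives $\norm{\nu-\nu_k}_{U_{k'}}^{2^{k'}}\leq(\log n)^{O_k(1)}/n$ for all $k'\leq k$. Replacing the central limit theorem in our proof by a power series estimate gives the exact order of magnitude.

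\begin{thm}\label{thm:rate}
For all $n,k\in\mathbb{N}$ we have $\norm{\nu-\nu_k}_{U_k}\leq 2^{4k+7}/\sqrt n$. If $k\geq 2$ and $n$ is large enough in terms of $k$, then also $\norm{\nu-\nu_k}_{U_k}\geq 1/(2\sqrt n)$.
\end{thm}

As the Gowers norms increase with their order, this implies $\norm{\nu-\nu_k}_{U_{k'}}^{2^{k'}}=O_k(n^{-2^{k'-1}})$ for all $k'\leq k$.

\subsubsection{Linearity Testing}
The principal application in~\cite[Theorem 1.1]{KLMZ} concerns the four-query linearity test. It is obtained there by combining Theorem~\ref{thm:main} with a transference theorem of Dodos and Kanellopoulos~\cite{DK}. We show that it also follows from a few applications of Cauchy--Schwarz.

\begin{thm}\label{thm:linearity}
Let $\eps>0$ and $n\geq\eps^{-4}$. Suppose that $f\colon\U_{2n}\to\{0,1\}$ satisfies $f(x)\oplus f(y)\oplus f(z)=f(x\oplus y\oplus z)$ for at least a $\frac12+\eps$ fraction of the triples with $x,y,z,x\oplus y\oplus z\in\U_{2n}$. Then for some $S\subseteq[2n]$ and $b\in\{0,1\}$,
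\[
\Pr_{x\in\U_{2n}}\Big[f(x)=b\oplus\bigoplus_{j\in S}x_j\Big]\geq\frac12+\frac12\sqrt{2\eps-2n^{-1/4}}.
\]
\end{thm}

For $n\geq16\eps^{-4}$ the agreement is at least $\frac12+\frac{\sqrt\eps}{2}$, compared with $\frac12+\frac{\sqrt\eps}{400}$ in~\cite{KLMZ}. The asymptotic value $\frac12+\frac12\sqrt{2\eps}-o(1)$ is due to Larsen, Mittal, Richelson and Roy~\cite{LMRR}, who also handle the three-query test. Their proof constructs a bounded approximator by the methods of~\cite{RTTV,DK}, a step that we avoid.

\subsection{Other related works}
The case $k=2$ of Theorem~\ref{thm:main} also follows from the Krawtchouk estimates in~\cite{LMRR}. For general $k$ we know of no earlier proof besides that of~\cite{KLMZ}. Low degree testing on the slice in the $99\%$ regime is studied by different methods in~\cite{ABSSW}.

The ingredients of our proofs have appeared in other settings. Fourier inversion followed by dominated convergence is the classical route to local limit theorems~\cite[Chapter XV]{Feller}. Viola and Wigderson~\cite{VW} computed Gowers norms of exponentials of the Hamming weight coordinate by coordinate, in order to prove correlation bounds. The function $\card{x}/2^{k-1}$ is a standard example of a non-classical polynomial~\cite{TZ}, and the expansion of $1_{\D_{2n,k}}$ into the corresponding phases is used in~\cite{KLMZ} for the biased rank application. Our use of the central limit theorem is an instance of the principle, due to Samorodnitsky and Trevisan~\cite{ST}, that balanced bounded functions with small influences are Gowers uniform. Finally, the proof of Theorem~\ref{thm:linearity} is a form of the Stein--Tomas restriction argument~\cite{Tomas}; see~\cite{Green} for its use in additive combinatorics.

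\section{Preliminaries}
Throughout, $N=2n$ and $k\geq1$, and we abbreviate $\U=\U_{2n}$ and $\D=\D_{2n,k}$. We write $\mu=\E[1_\U]=\binom{2n}{n}4^{-n}$, and use the standard bound $\mu\geq1/(2\sqrt n)=1/\sqrt{2N}$. Set
\[
L(x)=\sum_{j=1}^N(-1)^{x_j}=2(n-\card{x}),
\qquad\text{so that}\qquad
\U=\{L=0\},\quad \D=\{L\equiv0 \bmod 2^k\}.
\]

\paragraph{Gowers norms:}
Sample $x,h_1,\ldots,h_k\in\{0,1\}^N$ uniformly and independently, and put $x_T=x\oplus\bigoplus_{i\in T}h_i$ for $T\subseteq[k]$. With $C$ standing for complex conjugation, the $U_k$ norm of $F\colon\{0,1\}^N\to\mathbb{C}$ is given by
\[
\norm{F}_{U_k}^{2^k}=\E\Big[\prod_{T\subseteq[k]}C^{\card{T}}F(x_T)\Big].
\]
We need only its textbook properties~\cite[Chapter 11]{TV}. It is a seminorm, so the triangle inequality holds for sums and for integrals. It is invariant under conjugation, and
\[
\card{\E[F]}=\norm{F}_{U_1}\leq\norm{F}_{U_2}\leq\cdots\leq\norm{F}_{\infty}.
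\]
In Section~\ref{sec:further} we also use the characters $\chi_S(x)=\prod_{j\in S}(-1)^{x_j}$, the coefficients $\widehat F(S)=\E[F\chi_S]$, and the identity $\norm{F}_{U_2}^4=\sum_S|\widehat F(S)|^4$.

\paragraph{One coordinate of a parallelepiped:}
For independent uniform bits $b_0,\ldots,b_k$, define $\xi=(\xi_T)_{T\subseteq[k]}$ by $\xi_T=(-1)^{b_0+\sum_{i\in T}b_i}$. Each of the $N$ coordinates of $(x_T)_{T\subseteq [k]}$, written as signs, is an independent copy of $\xi$. In particular,
\begin{equation}\label{eq:iid}
(L(x_T))_{T\subseteq[k]}\text{ is a sum of $N$ independent copies of $\xi$.}
\end{equation}
The $\xi_T$ are distinct non-trivial characters of $(b_0,\ldots,b_k)$, so $\xi$ has mean zero and identity covariance matrix.

\section{Proof of Theorem~\ref{thm:main}}
\subsection{Auxiliary Tools}
Let $\tau=\pi/2^k$. Both parts of the next lemma come from a single computation.

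\begin{lemma}\label{lem:phases}
The following hold.
\begin{enumerate}
\item $\norm{1_\D F}_{U_k}\leq\norm{F}_{U_k}$ for every function $F$, and $\E[1_\D]\geq2^{-k}$.
\item $\norm{\cos(tL)}_{U_k}\leq e^{-Nt^2/5}$ for all $0\leq t\leq\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
The random variable
\[
\sum_{T\subseteq[k]}(-1)^{\card T}\xi_T=(-1)^{b_0}\prod_{i=1}^k\left(1-(-1)^{b_i}\right)
\]
takes each of the values $\pm2^k$ with probability $2^{-k-1}$, and is $0$ otherwise. By~\eqref{eq:iid}, we have $\prod_TC^{\card T}e^{\ii tL(x_T)}=e^{\ii tY}$, where $Y$ is a sum of $N$ independent copies of this variable.

For the first item, note that $2^k$ divides $Y$. Thus $\norm{e^{\ii tL}F}_{U_k}=\norm{F}_{U_k}$ whenever $t$ is a multiple of $2\pi/2^k$, and we apply the triangle inequality to
\begin{equation}\label{eq:D}
1_\D=2^{-k}\sum_{m=0}^{2^k-1}e^{2\pi\ii mL/2^k}.
\end{equation}
Since $\E[e^{\ii tL}]=\cos^Nt\geq0$, keeping only the term $m=0$ gives $\E[1_\D]\geq2^{-k}$.

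For the second item, the inequality $1-\cos u\geq 2u^2/\pi^2\geq u^2/5$ on $[0,\pi]$ gives
\[
\norm{e^{\pm\ii tL}}_{U_k}^{2^k}=\E[e^{\pm\ii tY}]=\left(1-2^{-k}\big(1-\cos(2^kt)\big)\right)^N\leq e^{-2^kNt^2/5},
\]
and $\cos(tL)$ is the average of $e^{\ii tL}$ and $e^{-\ii tL}$.
\end{proof}

This reduces the theorem to approximating $\cos(tL)$ by a constant.

\begin{lemma}\label{lem:reduction}
For every continuous $a\colon[0,\tau]\to\mathbb{R}$,
\[
\norm{\nu-\nu_k}_{U_k}\leq4^k\sqrt N\int_0^\tau\norm{\cos(tL)-a(t)}_{U_k}dt.
\]
\end{lemma}
\begin{proof}
If $x\in\D$ then $2^k$ divides $L(x)$, so $\int_0^\tau\cos(tL(x))\,dt=\tau\cdot1_\U(x)$. Therefore the function
\[
G=\frac{1_\D}{\tau\mu}\int_0^\tau\big(\cos(tL)-a(t)\big)\,dt
\]
equals $\nu-c\,\nu_k$ for some constant $c$. Taking expectations gives $\E[G]=1-c$, and so $\nu-\nu_k=G-\E[G]\,\nu_k$. We have $\card{\E[G]}\leq\norm{G}_{U_k}$ and $\norm{\nu_k}_{U_k}\leq\norm{\nu_k}_\infty\leq2^k$. By the first item of Lemma~\ref{lem:phases},
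\[
\norm{\nu-\nu_k}_{U_k}\leq2^{k+1}\norm{G}_{U_k}\leq\frac{2^{k+1}}{\tau\mu}\int_0^\tau\norm{\cos(tL)-a(t)}_{U_k}dt.
\]
Finally, $2^{k+1}/(\tau\mu)\leq\frac{2\sqrt2}{\pi}4^k\sqrt N\leq4^k\sqrt N$.
\end{proof}

\subsection{The Main Argument}
Apply Lemma~\ref{lem:reduction} with $a(t)=e^{-Nt^2/2}$ and substitute $t=u/\sqrt N$ to get
\begin{equation}\label{eq:main}
\norm{\nu-\nu_k}_{U_k}\leq4^k\int_0^{\tau\sqrt N}\norm{\cos\big(uL/\sqrt N\big)-e^{-u^2/2}}_{U_k}du.
\end{equation}
By the second item of Lemma~\ref{lem:phases}, the integrand is at most $2e^{-u^2/5}$.

Now fix $u$ and let $N\to\infty$. By~\eqref{eq:iid} and the multivariate central limit theorem, $(L(x_T)/\sqrt N)_{T\subseteq[k]}$ converges in distribution to a vector $(Z_T)_{T\subseteq[k]}$ of independent standard Gaussians. The $2^k$-th power of the integrand is the expectation of a fixed bounded continuous function of this vector, so
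\[
\E\Big[\prod_{T\subseteq[k]}\Big(\cos\big(uL(x_T)/\sqrt N\big)-e^{-u^2/2}\Big)\Big]
\longrightarrow
\prod_{T\subseteq[k]}\Big(\E[\cos(uZ_T)]-e^{-u^2/2}\Big)=0.
\]
By dominated convergence the right hand side of~\eqref{eq:main} tends to $0$, which proves Theorem~\ref{thm:main}.\qed

\section{Further Results}\label{sec:further}
\subsection{Proof of Theorem~\ref{thm:rate}}
Let $K_d=\sum_{\card S=d}\chi_S$ and $r=2^{-k}N^{-1/4}$. For $z\in\mathbb{C}$, define
\[
P_z(x)=\prod_{j=1}^N\big(1+z(-1)^{x_j}\big)=\sum_{d=0}^Nz^dK_d(x).
\]

\begin{claim}\label{claim:levels}
$\norm{K_d}_{U_k}\leq2r^{-d}$ for all $d$.
\end{claim}
\begin{proof}
A product of two distinct $\xi_T$ has mean zero. So does a product of an odd number of them, as one sees by flipping $b_0$. Hence the terms of order $1$, $2$ and $3$ vanish in the expansion below, and for $\card z=r$ we get
\[
\norm{P_z}_{U_k}^{2^k}=\Big(\E\Big[\prod_{T\subseteq[k]}\big(1+\xi_T\,C^{\card T}z\big)\Big]\Big)^N
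\leq\Big(1+\sum_{m\geq4}\frac{(2^kr)^m}{m!}\Big)^N\leq\Big(1+\frac1N\Big)^N\leq e.
\]
Thus $\norm{P_z}_{U_k}\leq2$. The claim follows since $r^dK_d=\frac1{2\pi}\int_0^{2\pi}e^{-\ii d\theta}P_{re^{\ii\theta}}\,d\theta$.
\end{proof}

\begin{claim}\label{claim:cos}
$\norm{\cos(tL)-\cos^Nt}_{U_k}\leq32(t/r)^2e^{-Nt^2/5}$ for all $0\leq t\leq\tau$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:phases}, $0\leq\cos^Nt=\E[\cos(tL)]\leq\norm{\cos(tL)}_{U_k}\leq e^{-Nt^2/5}$. The left hand side of the claim is therefore at most $2e^{-Nt^2/5}$, which suffices if $t\geq r/4$.

If $t<r/4$, then $\tan t\leq2t<r/2$. Taking real parts in $e^{\ii tL}=\cos^Nt\cdot P_{\ii\tan t}$ retains only the even levels, so Claim~\ref{claim:levels} gives
\[
\norm{\cos(tL)-\cos^Nt}_{U_k}\leq\cos^Nt\sum_{d=2,4,\ldots}2\Big(\frac{2t}{r}\Big)^d\leq\frac{32}{3}\Big(\frac tr\Big)^2e^{-Nt^2/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
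We have $r^{-2}=4^k\sqrt N$ and $\int_0^\infty t^2e^{-Nt^2/5}dt=\frac{\sqrt\pi}{4}(5/N)^{3/2}\leq5N^{-3/2}$. Lemma~\ref{lem:reduction} with $a(t)=\cos^Nt$, together with Claim~\ref{claim:cos}, gives
\[
\norm{\nu-\nu_k}_{U_k}\leq4^k\sqrt N\cdot32\cdot4^k\sqrt N\cdot5N^{-3/2}=\frac{160\cdot16^k}{\sqrt{2n}}\leq\frac{2^{4k+7}}{\sqrt n}.
\]

For the lower bound, fix $k\geq2$ and let $\card S=2$. Expanding $\E[\nu L^2]=0$ and using symmetry shows that $\widehat\nu(S)=-1/(N-1)$. The coefficient of $e^{\ii tL}$ at $S$ is $-\sin^2t\cos^{N-2}t$, which for each fixed $t$ is zero or exponentially small in $N$. By~\eqref{eq:D} and $\E[1_\D]\geq 2^{-k}$, it follows that $\widehat{\nu_k}(S)=o(1/N)$. Hence
\[
\norm{\nu-\nu_k}_{U_k}^4\geq\norm{\nu-\nu_k}_{U_2}^4\geq\binom N2\frac{1-o(1)}{N^4}=\frac{1-o(1)}{8n^2},
\]
which exceeds $1/(16n^2)$ for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linearity}}
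We start with a simple bound on the Fourier coefficients of the slice, which can also be found in~\cite{LMRR}.

\begin{claim}\label{claim:decay}
If $S\neq\emptyset,[N]$, then $\card{\widehat\nu(S)}\leq\eta$, where $\eta=1/(n\sqrt\mu)$.
\end{claim}
\begin{proof}
The slice is closed under complementation, so $\widehat\nu(S)=0$ when $\card S$ is odd. Otherwise $2\leq\card S\leq N-2$, and at least $\binom N2\geq n^2$ sets have the same coefficient as $S$. By Parseval, $n^2\widehat\nu(S)^2\leq\E[\nu^2]=1/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linearity}]
Let $F=(-1)^f\nu$, extended by zero outside $\U$, and set
\[
M=\max_S|\widehat F(S)|,\qquad A=\sum_S\widehat F(S)^4,\qquad H=\sum_S\widehat F(S)^3\chi_S.
\]
Since $\widehat F(S)=\E_{x\in\U}[(-1)^{f(x)}\chi_S(x)]$, some affine function agrees with $f$ on a $\frac{1+M}2$ fraction of the slice. It remains to bound $M$ from below. By the hypothesis and $\card{\widehat\nu(\emptyset)}=\card{\widehat\nu([N])}=1$,
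\[
A=\E_{x,y,z}[F(x)F(y)F(z)F(x\oplus y\oplus z)]\geq2\eps\norm{\nu}_{U_2}^4\geq4\eps.
\]
On the other hand, $A=\E[FH]$, $\card F=\nu$ and $\E[\nu]=1$, so Cauchy--Schwarz gives
\[
A^2\leq\E[\nu H^2]=\sum_{S,S'}\widehat F(S)^3\widehat F(S')^3\,\widehat\nu(S\Delta S').
\]
The pairs in which $S'$ is $S$ or its complement contribute at most $2\sum_S\widehat F(S)^6\leq2M^2A$. By Claim~\ref{claim:decay}, Cauchy--Schwarz and Parseval, the other pairs contribute at most
\[
\eta\Big(\sum_S|\widehat F(S)|^3\Big)^2\leq\eta A\sum_S\widehat F(S)^2=\frac{\eta A}{\mu}.
\]
Dividing by $A$ and using $\eta/\mu\leq(2\sqrt n)^{3/2}/n\leq4n^{-1/4}$, we obtain $4\eps\leq A\leq2M^2+4n^{-1/4}$. Thus $M^2\geq2\eps-2n^{-1/4}$.
\end{proof}

\end{document}
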